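\documentclass[twocolumn,prd]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{Formation of the common horizon of orbiting black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when two orbiting black holes cease to be separate, for
exact solutions of the vacuum Einstein equations with masses $m\ll M$
and no spin. In the spacetimes that Hintz obtains by gluing a small
black hole along a geodesic, we prove that the holes can keep
individual apparent horizons for any prescribed number of orbits, and
we find the time of the first common apparent horizon up to an error
$O(m)$. On slices comoving with the small hole, it trails the merger of
the event horizons, traced back from the remnant, by
$m[\sqrt{2L}+\ln L+O(1)]$ with $L=\ln(M/m)$, whatever the orbit. The
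proof is based on explicit barrier surfaces.
\end{abstract}

\maketitle

A black hole binary begins as two objects and ends as one. To say for
how many orbits it survives, one needs a criterion for the moment of
merger. The event horizon provides one, but it depends on the future of
the spacetime. In practice two black holes are therefore called separate
as long as no common apparent horizon (AH) surrounds them.

By this criterion Br\"ugmann, Tichy and Jansen were the first to evolve
separate black holes for about an orbital period \cite{BTJ}. Complete
mergers followed \cite{Mergers}, and simulations have since reached
about 175 orbits at mass ratio 7 \cite{Szilagyi} and 13 orbits at mass
ratio 128 \cite{LoustoHealy}. In a simulation, the absence of a common AH
means that a numerical search has not found one. On the rigorous side,
Chru\'sciel and Mazzeo established disconnected horizons for certain
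data with small, widely separated holes, without following an orbit
\cite{CM}. A common AH is known to form before the individual ones touch
\cite{AMMS}, and the local form of its birth has been analyzed
\cite{AMMS,XiePrasad}, but these results do not give its time. Hintz
constructed exact vacuum spacetimes in which a small black hole follows
a given geodesic, and left the study of the resulting black hole region
open \cite{HintzI,HintzIII}. At small mass ratio the event horizon has
been computed in linear perturbation theory \cite{HamerlyChen,HB} and in
the limit $M\to\infty$ \cite{EM}. The common AH is lost in the linear
approximation \cite{HB}, while for $M\to\infty$ the large horizon is
replaced by open marginal surfaces \cite{BHM}. To our knowledge, the time
at which it forms has not been derived for any orbiting binary.

Here we solve this problem for small mass ratio. We show that for every
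$N$ there are exact binaries that complete $N$ orbits outside the
innermost stable circular orbit (ISCO) without a common AH and then
acquire one. If the guiding geodesic crosses $r=2M$ at proper time $t=0$,
the event horizons join and the common AH appears within $O(m)$ of
\begin{eqnarray}
t_E&=&-2mL,\qquad L=\ln(M/m),\label{tE}\\
t_A&=&-2mL+m\sqrt{2L}+m\ln L,\label{tA}
\end{eqnarray}
respectively. The existence of the spacetimes is due to Hintz. The
logarithm in (\ref{tE}) is a Shapiro delay, as one expects from
\cite{HamerlyChen,EM}. Our contribution is (\ref{tA}), together with a
proof of both formulas in the full nonlinear theory. We begin with the
orbit, the slicing, the metric, and the definition of the horizons. Next
comes the main new element, a family of surfaces whose expansion has a
known sign. We then locate both horizons and collect the results.

The first ingredient is the orbit. We set $G=c=M=1$ and take $m$
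sufficiently small. Constants called $C$, or implied by $O(\cdot)$, may
change from line to line but never depend on $m$, and ``fixed'' means
independent of $m$. Let $g_0$ be the Schwarzschild metric of unit mass,
and let $\cC$ be any timelike geodesic that is outside the hole at proper
time $t_0<0$, crosses $r=2$ at $t=0$, and reaches $r=3/2$ at $t=T$. To
obtain many orbits, choose specific angular momentum $\sqrt{12}$ and
squared specific energy $(8+\delta^3)/9$ with $0<\delta<1$. Then
\begin{equation}
9\,(dr/dt)^2=\delta^3+(6/r-1)^3 .
\label{orbit}
\end{equation}
The only turning point is $r=6/(1-\delta)$, where we start. As long as
$r\ge6$ we have $|dr/dt|\le\delta^{3/2}/3$, so this stage lasts at least
$18\delta^{-1/2}$. Since $d\varphi/dt=\sqrt{12}/r^2$, the azimuth
advances by at least $\sqrt3(1-\delta)^2\delta^{-1/2}$ outside the ISCO.
This exceeds $2\pi N$ for small $\delta$.

The slicing is comoving with the small hole. Let $(t,x^i)$ be Fermi
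normal coordinates of $g_0$ along $\cC$, with $R=|x|$ and $z=x^3$, so
that $g_0=\eta+O(R^2)$. We extend $t$ to any function with spacelike
level sets $\Sigma_t$ that are ingoing Kerr-Schild slices outside a thin
fixed neighborhood of $\cC$. For example, relabel Kerr-Schild time $t_K$
to agree with $t$ on $\cC$ and use $t_K+\chi_0(R)(t-t_K)$, with a cutoff
$\chi_0$ for which $R|\chi_0'|$ is small. The gradient of this function
is a convex combination of timelike covectors plus a small error.

Let $U$ be the Kruskal null coordinate that vanishes on the future
horizon of $g_0$ and is negative outside. We scale $U$ and rotate the
Fermi frame so that $dU=dt-dz$ at the crossing point. Then
\begin{equation}
\begin{aligned}
U&=t-z+O(t^2+R^2),\\
dU&=dt-dz+O(|t|+R).
\end{aligned}
\label{U}
\end{equation}
The level sets of $U$ foliate each slice by spheres. These are cross
sections of spherically symmetric light cones, so their outward null
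expansion in $g_0$ equals $-U$ times a smooth positive function. We work
in the compact region $D$ given by $t_0\le t\le T$, $r\ge1$, $U\ge U_0$.
The fixed outer boundary $U=U_0$ encloses $\cC$ and may be arbitrarily
far out. We also use the collar $U_0-2\le U\le U_0$.

The metric is supplied by the following theorem of Hintz, applied to the
Kruskal spacetime (Theorems 1.1--1.3 of \cite{HintzIII}, with Theorems
1.1 and 1.2 of \cite{HintzI} and the list of exponents that follows
them). Let a globally hyperbolic vacuum spacetime with metric $g_0$ and
noncompact Cauchy surface, a timelike geodesic $\cC$, and a compact set
be given. For all small $m$ there is a smooth vacuum metric $g$ on that
set, minus a tube inside the small hole, such that $g-g_0=O(m)$ with all
derivatives at any fixed distance from $\cC$, while near $\cC$
\begin{equation}
\begin{gathered}
g=g_0+(\hat g-\eta)+k,\\
|\partial_t^j(R\partial_x)^a k|\le C_{ja}\,m .
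\end{gathered}
\label{glue}
\end{equation}
Here $\hat g$ is the Schwarzschild metric of mass $m$, in stationary
spherically symmetric coordinates with spacelike slices that cross the
future horizon. The bound on $k$ is a weak form of Hintz's joint
expansion in $m/R$ and $R$, in which $k$ begins at order $(m/R)R^2$. We
normalize the coordinates so that, with a fixed $\lambda\ge10$,
\begin{equation}
\begin{gathered}
\hat g=-\alpha^2dt^2+\psi^4dx^2\quad\mbox{for } R\ge\lambda m/2,\\
\psi=1+m/(2R),\qquad\alpha\psi=1-m/(2R).
\end{gathered}
\label{iso}
\end{equation}
This requires at most a spherically symmetric change of $t$ by
$O(m|\ln R|)$ and of $R$ by $O(m)$, with gradient $O(m/R)$ and cut off at
fixed $R$. It preserves (\ref{glue}) because $g_0-\eta=O(R^2)$.

We excise the large hole at $r=1$ and the small one at areal radius
$3m/2$. Both excision boundaries are spacelike, causal curves can only
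leave through them, and their cross sections are trapped. We write $\cT$
for the tube $R=\lambda m$. Two consequences of (\ref{glue}) are used
repeatedly. First, between $\cT$ and a small fixed $R$, curves with
$|dx/dt|\le1/2$ are timelike. Second, at any fixed distance from $\cC$
the gradient of $U+Cmt$ is timelike for large $C$. In particular, the
causal future of $D$ stays in $U>U_0-1$ until time $T$.

Let $\theta$ denote the outward null expansion in $g$. A {\em common AH}
is a connected closed surface in $\Sigma_t\cap D$ with $\theta=0$ that
encloses both excision spheres. A {\em trapped domain} is a compact
connected spacelike hypersurface $\Omega\subset D$, not necessarily part
of a slice, each of whose boundary components lies on an excision
boundary or has $\theta\le0$. The inside of a common AH is a trapped
domain that meets $\cT$. For existence we use Theorem 7.3 of \cite{AM},
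see also \cite{Eichmair}: if a compact slice has $\theta<0$ on its inner
boundary and $\theta>0$ on its outer boundary, then the union of all
regions between the inner boundary and an enclosing surface with
$\theta\le0$ has a smooth embedded outer boundary with $\theta=0$. This
surface, which may be disconnected, is the AH of the slice.

The event horizon is traced back from the remnant, as in numerical work
\cite{Anninos}. Fix $\Lambda$ and choose $E\subset\Sigma_T$ with
\begin{equation}
\{U\le-\Lambda m\}\subset E\subset\{U\le\Lambda m\}.
\label{E}
\end{equation}
The black hole region $\cB$ consists of the events from which no causal
curve reaches $E$. For large $\Lambda$ the exterior of the final AH is
such a set, because on $\Sigma_T$ the sphere $U=\Lambda m$ has $\theta<0$
and all level sets with $U\le-\Lambda m$ have $\theta>0$. Our results
hold for every choice (\ref{E}). They therefore apply to the true event
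horizon of any extension in which that horizon lies within $O(m)$ of
$r=2$ at time $T$.

Trapped domains will be excluded with a standard comparison argument,
cf.\ \cite{HE,Galloway,AMMS}, which we need in the following form.

(P) {\em Let $\Omega$ be a trapped domain in $t<t'$, and consider a
continuous one-parameter family of smooth embedded spheres with
$\theta>0$ in the interior of $\Sigma_{t'}$. If
$J^+(\Omega)\cap\Sigma_{t'}$ is strictly inside the first sphere, it is
strictly inside all of them.}

The set $J^+(\Omega)\cap\Sigma_{t'}$ is compact by the limit curve lemma.
If (P) failed, some sphere $S$ would thus enclose it and touch it at a
point $p$, and $p\notin I^+(\Omega)$. A causal curve from $\Omega$ to $p$
must then be a null geodesic that leaves a boundary component with
$\theta\le0$ along the outward normal and has no focal point before $p$
\cite{HE}. Before $p$, the neighboring normal geodesics form a smooth
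null hypersurface $H\subset J^+(\Omega)$, whose expansion is nonpositive
by the Raychaudhuri equation. The outward null normals of $S$, followed
a short way into the past, form a smooth null hypersurface $H'$ with
positive expansion. Events near $p$ strictly to the past of $H'$ can
signal to the outside of $S$, so they are not in $J^+(\Omega)$. Hence the
geodesic is a generator of $H'$, and just before $p$ the hypersurface $H$
touches $H'$ from the future side. There the expansion of $H$ is at least
that of $H'$, which is a contradiction.

We now construct the surfaces. Consider a slice with $|t|$ below a small
fixed bound, and let $(\gamma,K)$ and $(\gamma_0,K_0)$ be the data
induced by $g$ and $g_0$. Let $\zeta$ be $-U$ divided by the value of
$|dU|_{\gamma_0}$ at $\cC$. By (\ref{U}) the small hole is at height
\begin{equation}
d=\zeta|_\cC=-t+O(t^2).
\label{d}
\end{equation}
The level sets of $\zeta$ have background expansion $c\zeta$, with $c$
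smooth and positive. Take normal coordinates $y=(y^1,y^2)$ on the level
set through $\cC$, carry them along the gradient lines of $\zeta$, and
put $\rho=|y|$. The coordinates $(y,\zeta-d)$ differ from $x$ by a
rotation and $O(R^2)$. In this construction we let $R$ stand for
$[\rho^2+(\zeta-d)^2]^{1/2}$, which changes $\psi$ by $O(m)$ and its
gradient by $O(m/R)$. The slices of (\ref{iso}) have no extrinsic
curvature, so (\ref{glue}) gives, for $R\ge\lambda m$,
\begin{equation}
\gamma=\psi^4\gamma_0+O(m),\qquad K=K_0+O(m/R),
\label{data}
\end{equation}
where the first error has gradient $O(m/R)$.

Consider a graph $\zeta=d+f(y)$ that passes over the small hole at a
height $h\ge2\lambda m$. Put $s=(\rho^2+h^2)^{1/2}$ and
$\ell=1+\ln(s/h)$, and suppose that
\begin{equation}
\begin{gathered}
|f-h|\le\min(Cm\ell,\,s/2),\\
s|\partial f|+s^2|\partial^2f|\le Cm .
\end{gathered}
\label{class}
\end{equation}
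Then $s/2\le R\le3s/2$ on the graph. Let $\theta_0$ and $\nu$ be its
expansion and unit normal in the background. Equation (\ref{data}) and
the conformal transformation law of the mean curvature give
$\psi^2\theta=\theta_0+4\nu(\ln\psi)+O(m/s)$. Since $\gamma_0$ is
Euclidean up to $O(R)$ and has bounded derivatives,
\begin{eqnarray*}
\theta_0&=&c\zeta-\Delta f
 +O\big((R+|\partial f|^2)|\partial^2f|+|\partial f|\big),\\
\nu&=&(-\partial f,1)+O(R+|\partial f|^2),
\end{eqnarray*}
where $\Delta$ is the flat Laplacian in $y$. Therefore
\begin{eqnarray}
\psi^2\theta&=&c\zeta-\Delta f-2m\,\frac{f-y\cdot\partial f}{\psi R^3}
\nonumber\\
&&+\,O(m/s+m^3/s^4).
\label{theta1}
\end{eqnarray}
We expand the fraction to first order in $m$, $\tilde f=f-h$ and
$y\cdot\partial f$. The linear terms in the last two are
\[
\Big(\frac1{s^3}-\frac{3h^2}{s^5}\Big)\tilde f
-\frac{y\cdot\partial\tilde f}{s^3}
=-\,{\rm div}\,\frac{y\tilde f}{s^3},
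\]
and by homogeneity the remainder is $O(m^2\ell^2/s^4)$. Thus
\begin{eqnarray}
\psi^2\theta&=&c\zeta-\Delta\tilde f-\frac{2mh}{s^3}+\frac{m^2h}{s^4}
+2m\,{\rm div}\,\frac{y\tilde f}{s^3}\nonumber\\
&&+\,O(m/s+m^3\ell^2/s^4).
\label{theta2}
\end{eqnarray}

We cancel the sources of order $m$ and $m^2$, and add a term that
dominates the errors. For a large fixed $A\ge2\lambda$ and
\begin{equation}
Am\le h\le1/A,\qquad\rho\le2/A,\qquad|d|\le1/A,
\label{range}
\end{equation}
define
\begin{eqnarray}
f_\pm&=&h+mf_1+m^2f_2\mp Amf_3,\label{fpm}\\
f_1&=&-2\ln\frac{s+h}{2h},\nonumber\\
f_2&=&\frac1{2h}\ln\frac sh+2\int_h^s\frac{f_1(s')}{s'^2}\,ds',
\nonumber\\
f_3&=&\frac{m^2}{h^2}\Big(\ln\frac sh+\sqrt{\frac hs}-1\Big)+s-h .
\nonumber
\end{eqnarray}
Since $Am/h\le1$ and $As\le3$, the bounds (\ref{class}) hold with $C$
independent of $A$; the bound by $s/2$ follows from
$m\ell\le ms/h\le s/A$. Using $\Delta\ln s=2h^2/s^4$ and
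$\Delta s^p=p^2s^{p-2}+p(2-p)h^2s^{p-4}$, differentiation gives
\begin{equation}
\begin{gathered}
\Delta f_1=-\frac{2h}{s^3},\qquad
\Delta f_2=\frac h{s^4}+2\,{\rm div}\,\frac{yf_1}{s^3},\\
m\Delta f_3\ge\frac W4,\qquad
W=\frac{m^3}{h^{3/2}s^{5/2}}+\frac ms .
\end{gathered}
\label{lap}
\end{equation}
What remains in (\ref{theta2}), besides $c\zeta\pm Am\Delta f_3$ and the
stated error, is
\[
2m\,{\rm div}\,\frac{y(\tilde f-mf_1)}{s^3}
=O\Big(\frac{m^3\ell}{hs^3}+\frac{Am^2}{s^2}\Big).
\]
All errors are $O(W)$, because $\ell\le2(s/h)^{1/2}$ and $Am\le s$. Hence
\begin{equation}
\pm(\psi^2\theta-c\zeta)\ge(A/4-C)\,W,
\label{sign}
\end{equation}
again with $C$ independent of $A$.

To close the surfaces, let $\chi$ be a smooth cutoff with values in
$[0,1]$, equal to 1 on $[0,1]$ and to 0 beyond 2. Let $b_\pm(h)$ be the
value of $d+f_\pm$ at $\rho=1/A$, and define the sphere $S_\pm(h)$ by
\begin{equation}
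\zeta=b_\pm+\chi(A\rho)\,(d+f_\pm-b_\pm),
\label{S}
\end{equation}
continued as $\zeta=b_\pm$ around the large hole. It encloses both
excision spheres. For $\rho\le1/A$, (\ref{class}) gives
$|\zeta-b_\pm|\le Cm/s\le CW$. By (\ref{sign}) we can therefore fix $A$
so that $\pm\theta>0$ on this part whenever $\pm b_\pm\ge0$. From now on
constants may depend on $A$. The rest of the sphere is at a fixed
distance from $\cC$ and is $O(m)$-close in $C^2$ to a level set, so that
$\theta=cb_\pm+O(m)$ there. We conclude that, for some constant $C_0$,
\begin{equation}
\pm b_\pm(h)\ge C_0m\ \Longrightarrow\
\pm\theta>0\ \mbox{on } S_\pm(h).
\label{crit}
\end{equation}

This reduces the problem to a function of one variable. The integral in
$f_2$ is $O(1/h)$, so
\[
b_\pm=d+h-\Big(2m-\frac{m^2}{2h}\pm\frac{Am^3}{h^2}\Big)\ln\frac1h+O(m).
\]
With $h=nm$ this reads
\begin{equation}
\frac{b_\pm-d}m=-2L+n+2\ln n+\frac L{2n}\mp\frac{AL}{n^2}+O(1).
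\label{b}
\end{equation}
For $n\ge4A$ we have $1/(2n)-A/n^2\ge1/[2(n+4A)]$. Setting
$n+4A=\kappa\sqrt{L/2}$, the right-hand side for $b_+$ is at least
\[
-2L+\sqrt{L/2}\,(\kappa+1/\kappa)+\ln L+2\ln\kappa-C .
\]
Now $\kappa+1/\kappa-2\ge0$, and $\kappa+1/\kappa-2+2\ln\kappa$ is
bounded below. For $b_-$ we simply insert $n=\sqrt{L/2}$. With $t_A$ from
(\ref{tA}) we obtain
\begin{equation}
b_+(h)\ge d+t_A-Cm\quad(4Am\le h\le1/A),
\label{bplus}
\end{equation}
\begin{equation}
b_-(m\sqrt{L/2})\le d+t_A+Cm .
\label{bminus}
\end{equation}

Existence of the common AH follows at once. Let $t\ge t_A+C_1m$ with
$C_1$ large. As long as $|d|\le1/A$, equations (\ref{d}), (\ref{crit})
and (\ref{bminus}) show that $S_-(m\sqrt{L/2})$ has $\theta<0$. Later
$\cC$ is a fixed distance inside $r=2$, and a sphere $U=Cm$ has
$\theta<0$ and encloses both holes. In either case the AH of the slice
encloses this sphere, so one of its components is a common AH.

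For nonexistence we work on the single slice $t'=t_A-C_2m$, with $C_2$ so
large that (\ref{d}), (\ref{crit}) and (\ref{bplus}) give $\theta>0$ on
all $S_+(h)$ with $4Am\le h\le1/A$. Start from the sphere $U=U_0-1$ and
move inward through level sets to $\zeta=d+1/A$. These spheres keep a
fixed distance from $\cC$, and their expansion has a fixed positive lower
bound. The last one is $O(m)$-close in $C^2$ to $S_+(1/A)$, so linear
interpolation between the two preserves $\theta>0$. Then lower $h$ to
$4Am$. By (P), no trapped domain in $t<t'$ can send a signal to
$S_+(4Am)$ or to its outside.

We do not need to push the surfaces through the strong field of the small
hole, because causality supplies the last step. The point $y=0$ of
$S_+(4Am)$ is only $O(m)$ away from $\cC$. It can be reached, at speed at
most $1/2$ and within $\lambda m\le R\le Cm$, from every event of $\cT$
with $t\le t'-Cm$. Hence {\em no trapped domain in $t<t'$ can signal to
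the part $t\le t_A-Cm$ of $\cT$}, for large $C$. In particular there is
no common AH at those times. The AH of each such slice has a component
inside $\cT$ around the small hole and a different one around the large
hole.

The same argument locates the large horizon. Fix $\epsilon>0$, take an
event outside $\cT$ with $r\ge2+\epsilon$ and $t<t'$, and follow the
static worldline of $g_0$ through it. Fix $\epsilon'$ sufficiently small
compared with $\epsilon$. If the worldline comes within $R\le\epsilon'$,
it does so while $\cC$ is at $r\ge2+\epsilon/2$, and from there a curve
of speed $1/2$ reaches $\cT$ a fixed time before $t=0$. Otherwise the
worldline is timelike for $g$ and arrives outside $S_+(4Am)$, on which
$\zeta=O(mL)$. In neither case can the event belong to a trapped domain
in $t<t'$. For small $m$ all such domains therefore lie in
$\{r<2+\epsilon\}\cup\{R\le\lambda m\}$.

We turn to the event horizon and return to Fermi coordinates. To show
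that $\cT$ is visible at early times, consider the outgoing radial light
ray of $g_0$ that leaves $\cC$ at $t=-C_4m$. In an affine parameter
$\sigma$ it has $t=-C_4m+\sigma+O(\sigma^2)$ and
$x=\sigma e+O(\sigma^2)$, with $e$ a unit vector. For
$C_3m\le\sigma\le1/C_3$, where $C_3>2\lambda$, displace it in $t$ by
\begin{equation}
\tau(\sigma)=2m\ln\sigma-C_3m^2/\sigma+C_3m\sigma .
\label{tau}
\end{equation}
In this range $0<\tau'\le4m/\sigma$, and the displacement changes the
components of $g_0$ by $O(|\tau|\sigma^2)=O(m)$. By (\ref{glue}) and
(\ref{iso}), the squared norm of the tangent of the new curve is
\[
-2\tau'+4m/\sigma+O(m^2/\sigma^2+m),
\]
uniformly in $C_3$ and $C_4$ for small $m$. This is negative if $C_3$ is
large. At the outer end $U=-C_4m+O(m)$. We continue along the timelike
field $-\nabla(U+Cmt)$. This curve stays within $O(m)$ of the original
ray, hence at a fixed distance from $\cC$, and $U$ changes by $O(m)$
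along it. For large $C_4$ it ends in $E$. The inner end has $R=O(m)$ and
$t=-2mL+O(m)$, so it can be reached from all events of $\cT$ with
$t\le t_E-Cm$. These events are not in $\cB$, and at such times $\cT$
separates $\cB\cap\Sigma_t$ into two parts.

For the converse we construct a function that increases along causal
curves near the horizon. Put $\xi=R+z$, $w=\ln(\xi+2m)$ and
$\phi=z+2mw$. The flat gradient satisfies
\[
|\partial\phi|^2=1+\frac{4m}R\,\frac{\xi(\xi+4m)}{(\xi+2m)^2}
\le1+\frac{4m}R ,
\]
whereas $\psi^4/\alpha^2\ge\psi^8\ge(1+2m/R)^2$. For $R\ge\lambda m$ it
follows that
\begin{equation}
|d(t-\phi)|^2_{\hat g}\le-3m^2/R^2 .
\label{eik}
\end{equation}
With a small fixed $R_0$, define
\begin{equation}
u=U-2m\,\chi(R/R_0)\,w+C_5mt .
\label{u}
\end{equation}
We claim that for large $C_5$ the gradient of $u$ is timelike in the
region $Z$ given by $t\ge-2mL$, $|U|\le4mL$, $R\ge\lambda m$.

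In $Z$ and for $R\le2R_0$ we have $|t|\le C(R+mL)$, because $dU/dt$ has a
positive lower bound on $\cC$. Then (\ref{U}) gives $z\ge-CmL-CR^2$. Thus
$\xi\ge R/2$ and $|\partial w|\le C/R$ once $R\ge C_6mL$, while
$m|\partial w|\le1$ everywhere. Since $dU$ is null for $g_0$ and $dt-dz$
is null for $\eta$, replacing $\hat g$ by $g$ and $t-z$ by $U$ changes
the left side of (\ref{eik}) by
\[
O\big(m+(|t|+R)(m/R+m|\partial w|)\big).
\]
For $R\ge C_6mL$ this is $O(m)$. For smaller $R$ it is $O(mL)$, which is
negligible compared with $m^2/R^2\ge(C_6L)^{-2}$. In the part of $Z$
outside $R\le R_0$, the first two terms of (\ref{u}) equal $U+O(m)$ in
$C^1$. Their gradient therefore has squared norm at most $Cm$ throughout
$Z$. Its inner product with $dt$ has a fixed negative upper bound, so the
term $C_5mt$ proves the claim.

On $E$ we have $u<u_*=(\Lambda+C_5T+1)m$. Everywhere
$-Cm\le u-U\le2mL+Cm$, and $u-U=2mL+O(m)$ both for $R\le\lambda m$ and on
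the negative $z$-axis up to $R_0$. Let $t_1=t_E+C_7m$ with $C_7$ large.
By (\ref{U}) and the monotonicity of $U$ on $\cC$, we have $u>u_*$ for
$R\le\lambda m$, $t\ge t_1$. The hypersurface $u=u_*$, $t\ge t_1$ thus
lies in $Z$, and causal curves cross it only toward larger $u$. It follows
that
\begin{equation}
\{u>u_*,\ t\ge t_1\}\subset\cB .
\label{inB}
\end{equation}
On each slice this set contains the region $R\le\lambda m$ and the shell
$U\ge mL$, which extends to the large excision sphere. For $t\ge2mL$ the
former lies in the latter. For $t_1\le t\le2mL$ the negative $z$-axis
joins them within the set, since $U$ increases along it. One component of
$\cB\cap\Sigma_t$ therefore contains both holes for all $t\ge t_1$.

We collect what has been proved, restoring $M$.

{\bf Theorem.} {\em Let $\cC$ be any timelike geodesic that falls into a
Schwarzschild black hole of mass $M$, and let $g$ be the vacuum metrics
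(\ref{glue}), (\ref{iso}) on $D$ with the comoving slicing. There are
constants $C$ and $m_0$ such that the following holds for $0<m<m_0$, with
$t_E$ and $t_A$ given by (\ref{tE}) and (\ref{tA}).

(i) For $t_0\le t\le t_A-Cm$ each hole has its own AH, that of the small
hole lies within $Cm$ of $\cC$, and there is no common AH. No trapped
domain joins the two holes on any other spacelike hypersurface in this
part of $D$ either.

(ii) Every slice with $t_A+Cm\le t\le T$ has a common AH.

(iii) For any $E$ as in (\ref{E}), the holes lie in different components
of $\cB\cap\Sigma_t$ for $t\le t_E-Cm$, and in the same component for
$t\ge t_E+Cm$.

For every $N$, the geodesic (\ref{orbit}) with small $\delta$ gives
binaries that complete $N$ orbits outside the ISCO during stage (i).}

The orbit enters the merger times only through the $O(m)$ remainder. The
interval during which the holes share an event horizon but have no common
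AH has length
\begin{equation}
m\left[\sqrt{2\ln(M/m)}+\ln\ln(M/m)+O(1)\right].
\label{lag}
\end{equation}
That the common AH comes later is expected, and is seen in simulations
\cite{Alcubierre}. Equation (\ref{lag}) shows that the delay is unbounded
in units of $m$, so the formation of the common AH cannot be seen at any
finite time in the limit $M\to\infty$ of \cite{EM}.

The square root has a simple interpretation, which is not part of the
proof but checks its key coefficient. To leading order the tidal field of
the small hole gives the generators of the event horizon a shear of
magnitude $(m/R^2)[2/(1+\mu)-\mu]$, where $\mu=z/R$. By the Raychaudhuri
equation, their expansion integrated over the plane $z=h$ is
\[
\frac{4\pi m^2}h\int_0^1\mu\Big(\frac2{1+\mu}-\mu\Big)^2d\mu
=\frac{\pi m^2}h .
\]
A marginal surface must cancel this source. The two-dimensional Green
function then places it a distance $m^2L/(2h)$ behind the event horizon,
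in agreement with $f_2$. The delay is the least value of $h+m^2L/(2h)$,
which is $m\sqrt{2L}$.

To conclude, the absence of a common AH, observed numerically for one
orbital period in \cite{BTJ}, holds as a theorem for arbitrarily many
orbits at small mass ratio, and it ends at the time (\ref{tA}). The
result has definite limits. The threshold $m_0$ depends on the orbit and
is not explicit, so we prove nothing about equal masses or about any
particular simulated binary. The orbits are geodesic to leading order and
do not cover the radiation reaction time $M^2/m$. The coefficients in
(\ref{tE}) and (\ref{tA}) refer to slices in which the small hole is at
rest and has the static form (\ref{iso}). Spinning holes and boosted
slices are natural next cases, and they call for barriers without axial
symmetry.

\end{document}
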